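\documentclass[journal,draftclsnofoot,oneside,onecolumn,11pt,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{Arithmetic autocorrelation distribution of $m$-sequences over arbitrary finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arithmetic autocorrelation is the with-carry analogue of the classical autocorrelation of a periodic sequence. Jing, Zhang and Feng determined its distribution for binary $m$-sequences, and so proved a conjecture of Chen, Niu, Sang and Wu.

In this paper we give an exact formula for the arithmetic autocorrelation of every $m$-sequence of period $q^m-1$, for every prime power $q$ and every labeling of $\F_q$ by the digits $0,\ldots,q-1$. For each prime $p$ we obtain the whole distribution of $p$-ary $m$-sequences in closed form, and the largest magnitude is exactly $|p^{m-1}+e^{2\pi i/p}|$. We then show that a short table of values exists only over prime fields. The number of distinct values grows linearly in $m$ if $q$ is prime and the labeling is affine, and it is $m^{(1/2+o(1))\log_2m}$ in every other case. For all $q$ and all labelings we also obtain a recursion for the exact multiplicities, a tail bound, and a limit law for almost all primitive polynomials.
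\end{abstract}

\section{Introduction}\label{sec1}

Let $q$ be a power of a prime $p$, let $m\geq2$ and $n=q^m-1$, and let $T:\F_{q^m}\to\F_q$ be the trace. Fix a primitive element $\alpha$ of $\F_{q^m}$ and write
$$\alpha^m=\kappa_0+\kappa_1\alpha+\cdots+\kappa_{m-1}\alpha^{m-1}\quad(\kappa_t\in\F_q),\qquad \kappa=\kappa_0\neq0 .$$
The associated $q$-ary $m$-sequence is $s=(s_t)$, where $s_t=T(\alpha^t)$. It has period $n$. Its familiar pseudorandom properties come from the following standard facts, which we use without further comment.

\begin{lemma}\label{le1}
Let $v,v_1,\ldots,v_k\in\F_{q^m}$.

(1). If $v_1,\ldots,v_k$ are linearly independent over $\F_q$, then $z\mapsto(T(v_1z),\ldots,T(v_kz))$ takes each value in $\F_q^k$ exactly $q^{m-k}$ times on $\F_{q^m}$.

(2). $T(vz)$ vanishes on all common zeros of $T(v_1z),\ldots,T(v_kz)$ if and only if $v\in\spn(v_1,\ldots,v_k)$.
\end{lemma}

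Arithmetic autocorrelation goes back to the work of Mandelbaum \cite{Ma} on arithmetic codes. Goresky and Klapper \cite{GK1,GK2,GK3} developed it for arbitrary alphabet size. We recall their definition. Put $\zeta=e^{2\pi i/q}$.

\begin{definition}\label{def1}
Let $a=(a_t)$ and $b=(b_t)$ be distinct nonconstant sequences of period $n$ with terms in $\{0,\ldots,q-1\}$. Define digits $c_0,\ldots,c_{n-1}\in\{0,\ldots,q-1\}$ by
$$\sum_{t=0}^{n-1}(a_t-b_t)q^t\equiv\sum_{t=0}^{n-1}c_tq^t\pmod{q^n-1}.$$
The arithmetic correlation of $a$ and $b$ is $A(a,b)=\sum_{t=0}^{n-1}\zeta^{c_t}$.
\end{definition}

The $c_t$ are unique because the left side is not divisible by $q^n-1$. They form the periodic part of the $q$-adic difference of $a$ and $b$. For $q=2$, $A(a,b)$ is the number of zeros minus the number of ones among them.

To apply the definition to $s$ one has to read field elements as digits. A \emph{labeling} is a bijection $\ell:\F_q\to\{0,\ldots,q-1\}$. For $x\in\F_p$ let $\langle x\rangle$ be its least nonnegative representative. We call $\ell$ \emph{affine} if $q=p$ and $\ell(x)=\langle cx+h\rangle$ for some $c\in\F_p^*$, $h\in\F_p$. The \emph{standard} labeling of $\F_p$ is $\ell(x)=\langle x\rangle$. There is no canonical labeling when $q\neq p$, so we allow all of them. The arithmetic autocorrelation of $s$ is
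$$A(\tau)=A\big((\ell(s_t))_t,\ (\ell(s_{t+\tau}))_t\big)\qquad(1\leq\tau\leq n-1),$$
and its distribution is the multiset of these $n-1$ numbers.

Arithmetic correlation has been determined for few families. The $l$-sequences are the main examples with ideal arithmetic correlation \cite{GK1}; see Yan, Ke and Wu \cite{YKW} for recent nonbinary results. Bounds are known for Legendre sequences \cite{HW} and for pairs of sequences with coprime periods \cite{CNW}. For binary $m$-sequences, Chen, Niu, Sang and Wu \cite{CNSW} proved $|A(\tau)|\leq2^{m-1}-1$ and conjectured the distribution of $|A(\tau)|$. Jing, Zhang and Feng settled this as follows.

\medskip\noindent\textbf{Theorem} (\cite{JZF}). \emph{For $q=2$, the distribution consists of the values $2^k-1$ and $-(2^k-1)$, $1\leq k\leq m-1$, each taken $2^{m-k-1}$ times.}\medskip

Jing and Feng \cite{JF} later evaluated the arithmetic crosscorrelation of binary $m$-sequences with coprime periods. To our knowledge the distribution has not been determined for any $q>2$.

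In this paper we treat all $q$ and all labelings. In Section \ref{sec2} we express $A(\tau)$ through the self-overlaps, up to scalar multiples, of a word of length $m-1$ (Theorem \ref{th1}). In Section \ref{sec3} we determine the distribution for every prime $p$ and every affine labeling, together with the exact maximum for the standard one (Theorem \ref{th2}). The case $p=2$ is the theorem above. In Section \ref{sec4} we prove that in all remaining cases the number of distinct values is $m^{(1/2+o(1))\log_2m}$, so that no table of polynomial size can list them (Theorem \ref{th3}). In those cases we give the multiplicities by a recursion, not in closed form, and we describe their limit (Theorem \ref{th4}).

Two ideas come from \cite{JZF}: cutting the subtraction at the places where the two sequences differ, and expanding $(1-\alpha^\tau)^{-1}$ in powers of $\alpha$. The counting in Section \ref{sec4} adapts methods for the period sets of words, due to Guibas and Odlyzko \cite{GO} and to Rivals, Sweering and Wang \cite{RSW}. All the facts we need about periods are proved here.

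\section{A general formula of arithmetic autocorrelation}\label{sec2}

We begin by describing the borrows in a subtraction.

\begin{lemma}\label{le2}
Let $a,b$ be as in Definition \ref{def1}. For each $t$, take the least $j\geq1$ with $a_{t-j}\neq b_{t-j}$, and put $\varepsilon_t=1$ if $a_{t-j}<b_{t-j}$ and $\varepsilon_t=0$ otherwise. Then
$$A(a,b)=\sum_{t=0}^{n-1}\zeta^{a_t-b_t}+(\zeta^{-1}-1)\sum_{t=0}^{n-1}\varepsilon_t\zeta^{a_t-b_t}.$$
In particular, $A(a,b)$ is unchanged when $a$ and $b$ are shifted by the same amount.
\end{lemma}
\begin{proof}
We have $\varepsilon_{t+1}=1$ exactly when $a_t-b_t-\varepsilon_t<0$. Hence $a_t-b_t-\varepsilon_t+q\varepsilon_{t+1}\in\{0,\ldots,q-1\}$. Multiplying by $q^t$ and summing over $0\leq t<n$ gives $\sum(a_t-b_t)q^t+(q^n-1)\varepsilon_0$. So these numbers are the $c_t$, and $\zeta^{c_t}=\zeta^{a_t-b_t}\big(1+(\zeta^{-1}-1)\varepsilon_t\big)$.
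\end{proof}

Fix a labeling $\ell$ and put $\varphi(x)=\zeta^{\ell(x)}$. For $x,d\in\F_q$ define
$$F(x,d)=\begin{cases}1,&\text{if }\ell(x)<\ell(x-d),\\0,&\text{otherwise,}\end{cases}\qquad G(x,d)=\varphi(x)\overline{\varphi(x-d)}.$$
Then $F(x,0)=0$, $\sum_x\varphi(x)=0$ and $\sum_{x,d}G(x,d)=0$. We use the parameter
$$u=(1-\alpha^\tau)^{-1},$$
which runs once through $\F_{q^m}\setminus\{0,1\}$ as $\tau$ runs from $1$ to $n-1$. For $z\in\F_{q^m}$ put
$$x_i=T(u\alpha^iz),\qquad d_i=T(\alpha^iz),\qquad Z_j=\{z\in\F_{q^m}: d_1=\cdots=d_{j-1}=0\}.$$
If $z=(1-\alpha^\tau)\alpha^t$, then $x_i=s_{t+i}$ and $x_i-d_i=s_{t+i+\tau}$. We group the terms of Lemma \ref{le2} according to $j$. Since $Z_j=\{0\}$ for $j>m$ and $F(x,0)=0$, this gives
\begin{equation}\label{eq1}
A(\tau)=C(\tau)+(\zeta^{-1}-1)\sum_{j=1}^mS_j,\qquad S_j=\sum_{z\in Z_j}F(x_0,d_0)G(x_j,d_j).
\end{equation}
Here $C(\tau)=\sum_{z\neq0}G(x_0,d_0)$ is the classical autocorrelation, and
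\begin{equation}\label{eq2}
C(\tau)=\begin{cases}-1,&\text{if }u\notin\F_q,\\ -1+q^{m-1}\sum_{d\in\F_q}G(ud,d),&\text{if }u\in\F_q.\end{cases}
\end{equation}

To evaluate $S_j$ we need the linear relations among $x_0,d_0,x_j,d_j$ on $Z_j$. Let $\tp(v)$ be the coefficient of $\alpha^{m-1}$ when $v$ is written in the basis $1,\alpha,\ldots,\alpha^{m-1}$. For any $u\in\F_{q^m}$ put
$$w_t=\tp(u\alpha^{t-1})\qquad(0\leq t\leq m).$$
The map $u\mapsto(w_0,\ldots,w_m)$ is linear and injective. It is therefore a bijection onto the hyperplane
\begin{equation}\label{eq3}
w_m=\kappa_0w_0+\kappa_1w_1+\cdots+\kappa_{m-1}w_{m-1}.
\end{equation}

\begin{definition}\label{def2}
The \emph{word} of $u$ is $w=w_1\cdots w_{m-1}$. For $1\leq j\leq m-1$ let
$$R_j=\{(\gamma:\delta)\in\mathbb{P}^1(\F_q):\ \gamma w_t+\delta w_{t+j}=0\ \text{ for }1\leq t\leq m-1-j\}.$$
\end{definition}
Thus $R_j\neq\emptyset$ means that the prefix and the suffix of $w$ of length $m-1-j$ are linearly dependent. The set $R_j$ is empty, a single point, or all of $\mathbb{P}^1(\F_q)$.

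\begin{lemma}\label{le3}
The coefficient of $1$ in $v\in\F_{q^m}$ is $\kappa\tp(v\alpha^{-1})$. Moreover, for $1\leq j\leq m-1$ and $(\gamma,\delta)\neq(0,0)$, the condition
\begin{equation}\label{eq4}
(\gamma+\delta\alpha^j)u-c-c'\alpha^j\in\spn(\alpha,\ldots,\alpha^{j-1})
\end{equation}
holds if and only if
\begin{equation}\label{eq5}
(\gamma:\delta)\in R_j,\qquad c=\kappa(\gamma w_0+\delta w_j),\qquad c'=\gamma w_{m-j}+\delta w_m .
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from $\tp(\alpha^{-1})=\kappa^{-1}$. An element $v$ lies in $\spn(1,\ldots,\alpha^j)$ if and only if $\tp(v\alpha^{t-1})=0$ for $1\leq t\leq m-1-j$. In that case its coefficient of $\alpha^j$ is $\tp(v\alpha^{m-j-1})$. Apply this to $v=(\gamma+\delta\alpha^j)u$, for which $\tp(v\alpha^{t-1})=\gamma w_t+\delta w_{t+j}$ when $0\leq t\leq m-j$.
\end{proof}

For $(\gamma,\delta)\neq(0,0)$ define
\begin{align*}
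H(\gamma,\delta,c,c')&=q^{-3}\sum_{\substack{x,d,x',d'\in\F_q\\ \gamma x+\delta x'=cd+c'd'}}F(x,d)G(x',d'),\\
E(y,y')&=\sum_{d\in\F_q}F(\kappa yd,d)\,G(\kappa y'd,\kappa d).
\end{align*}
The function $H$ depends only on $\ell$ and the point $(\gamma:\delta:c:c')$, and $E$ depends only on $\ell$ and $\kappa$. Clearly $|H|\leq1$ and $|E|\leq q$.

\begin{theorem}\label{th1}
For every prime power $q$, every labeling $\ell$ and $1\leq\tau\leq n-1$,
\begin{align*}
A(\tau)=C(\tau)+(\zeta^{-1}-1)\bigg(&E(w_0,w_m)\\
&+\sum_{j=1}^{m-1}q^{m-j+1}\sum_{(\gamma:\delta)\in R_j}H\big(\gamma,\delta,\kappa(\gamma w_0+\delta w_j),\gamma w_{m-j}+\delta w_m\big)\bigg),
\end{align*}
where $C(\tau)$ is given by (\ref{eq2}).
\end{theorem}
\begin{proof}
We evaluate the sums $S_j$ in (\ref{eq1}). The space $Z_m$ is parametrized by $d=d_0$, and on it $T(vz)$ equals $d$ times the coefficient of $1$ in $v$. By Lemma \ref{le3}, $x_0=\kappa w_0d$, $x_m=\kappa w_md$ and $d_m=\kappa d$. So $S_m=E(w_0,w_m)$.

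Let $j<m$, and let $W\subseteq\F_q^4$ be the image of $Z_j$ under $z\mapsto(x_0,d_0,x_j,d_j)$. The relation $\gamma x_0+\delta x_j=cd_0+c'd_j$ holds on $Z_j$ exactly when (\ref{eq4}) holds. There is no nontrivial relation with $\gamma=\delta=0$. So the hyperplanes containing $W$ correspond to the points of $R_j$ through (\ref{eq5}). Also $|Z_j|=q^{m-j+1}$, and hence
$$S_j=\frac{q^{m-j+1}}{|W|}\sum_{(x,d,x',d')\in W}F(x,d)G(x',d').$$

(I) If $R_j=\emptyset$, then $W=\F_q^4$ and $S_j=0$, because $\sum G=0$.

(II) If $R_j$ is a point, then $W$ is a hyperplane, and $S_j$ is $q^{m-j+1}$ times the corresponding value of $H$.

(III) If $R_j=\mathbb{P}^1(\F_q)$, then $W$ is a plane. The $q+1$ hyperplanes containing it cover each point of $W$ exactly $q+1$ times and every other point once. The sum of $FG$ over $\F_q^4$ is zero, so the $q+1$ values of $H$ add up to $q^{-2}\sum_WFG$.

In each case $S_j$ is the $j$-th term in the statement.
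\end{proof}

\section{Arithmetic autocorrelation distribution of $p$-ary $m$-sequences}\label{sec3}

In this section $q=p$ and $\ell$ is affine. For $c\in\F_p^*$ the sequence $(cs_t)$ is a shift of $s$. By Lemma \ref{le2} we may therefore assume that $\ell(x)=\langle x+h\rangle$. For $y\in\F_p$ put
$$\eta_y(0)=0,\qquad \eta_y(c)=\zeta^{-y/c}\,\frac{\zeta^{-1}-1}{\zeta^{1/c}-1}\quad(c\in\F_p^*),$$
where the exponents are computed in $\F_p$. We write $\eta=\eta_0$.

\begin{lemma}\label{le4}
(1). $G(x,d)=\zeta^d$ and $pF(x,d)=\langle x-d+h\rangle-\langle x+h\rangle+\langle d\rangle$.

(2). For all $c,y\in\F_p$, we have $(\zeta^{-1}-1)\,p^{-1}\sum_{x\in\F_p}\langle cx+y\rangle\zeta^x=\eta_y(c)$.
\end{lemma}
\begin{proof}
(1). The integer $\ell(x)-\ell(x-d)$ equals $\langle d\rangle$ if it is nonnegative, and $\langle d\rangle-p$ otherwise.

(2). For $c=0$ both sides vanish. Otherwise substitute $k=cx+y$, and use $\sum_{k=0}^{p-1}k\omega^k=p/(\omega-1)$ with $\omega=\zeta^{1/c}$.
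\end{proof}

\begin{theorem}\label{th2}
Let $q=p$ be prime and $\ell(x)=\langle x+h\rangle$. For $b\in\F_p$ put
$$K(b)=-1+\eta(1/\kappa)+\eta_h((b-1)/\kappa)-\eta_h(b/\kappa).$$

(I). Write $(1-\alpha^\tau)^{-1}=b_0+b_1\alpha+\cdots+b_e\alpha^e$ with $b_i\in\F_p$, $b_e\neq0$ and $0\leq e\leq m-1$. Then
$$A(\tau)=\begin{cases}K(1)+p^{m-e}\eta_h(b_e),&\text{if }b_0=1,\\ K(0)-p^{m-e}\eta_h(b_e),&\text{if }b_0=0,\\ K(b_0),&\text{otherwise.}\end{cases}$$

(II). The distribution is given by the following table, in which the multiplicities of equal values are added.
$$\begin{array}{l|l|l}
\text{value}&\text{multiplicity}&\text{range}\\ \hline
K(1)+p^k\eta_h(c)&p^{m-k-1}&1\leq k\leq m-1,\ c\in\F_p^*\\
K(0)-p^k\eta_h(c)&p^{m-k-1}&1\leq k\leq m-1,\ c\in\F_p^*\\
K(b)&p^{m-1}&b\in\F_p\setminus\{0,1\}
\end{array}$$

(III). For the standard labeling, $K(1)=-1$, $K(0)=-\zeta^{-1}$, and
$$\max_{1\leq\tau\leq n-1}|A(\tau)|=|p^{m-1}+\zeta| .$$
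The maximum is attained by exactly two shifts.
\end{theorem}
\begin{proof}
(I). We use (\ref{eq1}). Since $G(x,d)=\zeta^d$, we have $C(\tau)=-1$. For $j<m$, the forms $d_0,d_j,d_{j+1},\ldots,d_{m-1}$ are coordinates on $Z_j$, and there
$$x_0=b_0d_0+\sum_{j\leq i\leq e}b_id_i .$$
If $j>e$, then $F(x_0,d_0)$ does not involve $d_j$. If $j<e$, then the sum of $F(x_0,d_0)$ over $d_e$ does not involve $d_j$. In both cases summation over $d_j$ gives $S_j=0$. If $j=e\geq1$, then Lemma \ref{le4} gives
\begin{align*}
(\zeta^{-1}-1)S_e&=(\zeta^{-1}-1)p^{m-e-1}\sum_{d,x\in\F_p}F(b_0d+b_ex,d)\zeta^x\\
&=p^{m-e-1}\sum_{d\in\F_p}\big(\eta_{(b_0-1)d+h}(b_e)-\eta_{b_0d+h}(b_e)\big).
\end{align*}
The sum $\sum_d\eta_{bd+h}(b_e)$ equals $p\,\eta_h(b_e)$ for $b=0$ and vanishes for $b\neq0$. So $(\zeta^{-1}-1)S_e$ is $p^{m-e}\eta_h(b_e)$ if $b_0=1$, its negative if $b_0=0$, and zero otherwise. Note that $b_0\in\{0,1\}$ forces $e\geq1$, because $u\neq0,1$.

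Finally $S_m=\sum_dF(b_0d,d)\zeta^{\kappa d}$. Substituting $x=\kappa d$ and applying Lemma \ref{le4}, we get $(\zeta^{-1}-1)S_m=K(b_0)+1$. This proves (I).

(II). The element $u$ runs through $\F_{p^m}\setminus\{0,1\}$. Exactly $p^{e-1}$ of these elements have given $b_0\in\{0,1\}$, $e=m-k$ and $b_e=c$. Exactly $p^{m-1}$ have a given $b_0\notin\{0,1\}$.

(III). Let $h=0$. The values of $K(1)$ and $K(0)$ follow from the identity $\eta(c)+\eta(-c)=1-\zeta^{-1}$ for $c\neq0$. For $p=2$ we have $\eta(1)=1$, and the claim is immediate from (II).

Let $p$ be odd and $P=p^{m-1}$. We have $\eta(-1)=1$ and $\eta(1)=-\zeta^{-1}$. So $k=m-1$ and $c=\pm1$ give the four values
$$P-1,\qquad \zeta^{-1}(P-1),\qquad -1-\zeta^{-1}P,\qquad -\zeta^{-1}-P,$$
each once. The last two have magnitude $|P+\zeta|>P-1$. It suffices to show that all remaining values have magnitude at most $P-1$.

For $c\neq0,\pm1$ we have $p\geq5$ and $|\eta(c)|\leq\sin(\pi/p)/\sin(2\pi/p)=1/(2\cos(\pi/p))$. This bound is below $0.62$. Hence, for $k=m-1$, the values with $c\neq\pm1$ are bounded by $0.62P+1$, which is at most $P-1$ when $P\geq7$. When $P=5$ and $c=\pm2$, they are bounded by $4.1<P<|P+\zeta|$, which is also enough. The values with $k\leq m-2$ are bounded by $P/p+1\leq P-1$. The values $K(b)$ are bounded by $4\leq P-1$ when $P\geq5$. When $P=3$, the only such value is $K(2)\in\{2\zeta,-\zeta\}$, and $|K(2)|\leq P-1$.
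\end{proof}

\begin{remark}
For $p=2$ the third row of the table is empty, and the first two rows are the theorem of \cite{JZF}. For odd $p$, the share of shifts in the first two rows is about $2/p$, and all other shifts satisfy $|A(\tau)|\leq4$.

As an example, take $p=3$, $m=2$, $\alpha^2=2\alpha+1$ and $h=0$. Up to a shift, $s=(0,1,2,2,0,2,1,1)$. For $\tau=2$ we have $u=1+\alpha$, and (I) gives $A(2)=-1-3\zeta^{-1}=2+3\zeta$. Direct subtraction gives the digits $(1,1,1,0,2,0,1,0)$, in agreement.
\end{remark}

\section{Arithmetic autocorrelation distribution over arbitrary finite fields}\label{sec4}

From now on $\log$ means $\log_2$, and implied constants depend only on $q$. For an affine labeling, the terms of Theorem \ref{th1} with $\delta\neq0$ vanish, since $G(x',d')$ does not depend on $x'$. We first show that every other labeling has a nonzero term with $\gamma\delta\neq0$.

\begin{lemma}\label{le5}
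If $\ell$ is not affine, then $H(\gamma,\delta,c,c')\neq0$ for some $\gamma,\delta\in\F_q^*$ and $c,c'\in\F_q$.
\end{lemma}
\begin{proof}
All labelings of $\F_2$ and $\F_3$ are affine, so $q\geq4$. Suppose that $H$ vanishes whenever $\gamma\delta\neq0$.

(I) \emph{Separating $F$ from $G$.} Let $\psi$ be the canonical additive character of $\F_q$. For a function $J$ on $\F_q^2$ and a character $\chi$ of $\F_q^*$, put
$$\widehat J(y,y')=\sum_{x,d}J(x,d)\psi(xy+dy'),\qquad J_\chi(x,d)=\sum_{\lambda\neq0}\chi(\lambda)J(\lambda x,\lambda d).$$
Then $\widehat{J_\chi}(y,y')=\sum_{\lambda\neq0}\bar\chi(\lambda)\widehat J(\lambda y,\lambda y')$. Since $\widehat G(0,0)=0$, for $\mu\neq0$ we have
$$q^4H(\mu\gamma,\delta,\mu c,c')=\sum_{\lambda\neq0}\widehat F(\lambda\mu\gamma,-\lambda\mu c)\,\widehat G(\lambda\delta,-\lambda c').$$
Multiply by $\chi(\mu)$ and sum over $\mu$. This gives $\widehat{F_{\bar\chi}}(\gamma,-c)\,\widehat{G_\chi}(\delta,-c')=0$ whenever $\gamma\delta\neq0$. So one of the two transforms vanishes whenever its first argument is nonzero. Also $F_{\bar\chi}=\overline{F_\chi}$. Hence, for every $\chi$,
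\begin{equation}\label{eq6}
F_\chi(x,d)\ \text{ or }\ G_\chi(x,d)\ \text{ is independent of }x.
\end{equation}

(II) \emph{Reduction modulo $p$.} Write the function $x\mapsto\ell(x)\bmod p$ as a polynomial $\Lambda(x)=\sum_{i=0}^{q-1}l_ix^i$ over $\F_q$. It is not constant. We have $l_{q-1}=0$, because $\sum_x\ell(x)=q(q-1)/2\equiv0\pmod p$. Take any $i$ with $1\leq i\leq q-2$ and $l_i\neq0$.

Let $\mathcal O$ be the ring generated by the complex $(q-1)$-th roots of unity. Fix a surjection $\mathcal O\to\F_q$, and let $\chi$ be the character for which $\chi(\lambda)$ reduces to $\lambda^{-i}$. It is nontrivial. We have $\sum_dF(x,d)=q-1-\ell(x)$, so $\sum_dF_\chi(x,d)$ reduces to
$$-\sum_{\lambda\neq0}\lambda^{-i}\Lambda(\lambda x)=l_ix^i .$$
This depends on $x$. By (\ref{eq6}), $G_\chi$ is independent of $x$.

The $q$-th cyclotomic polynomial is irreducible over the fraction field of $\mathcal O$. Modulo $p$ it equals $(X-1)^{q-q/p}$, and $q-q/p\geq2$. So the reduction extends to a homomorphism $\mathcal O[\zeta]\to\F_q[\epsilon]/(\epsilon^2)$ with $\zeta\mapsto1+\epsilon$. It sends $G(x,d)$ to $1+(\Lambda(x)-\Lambda(x-d))\epsilon$, and therefore
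\begin{equation}\label{eq7}
G_\chi(x,d)\longmapsto-l_i\big(x^i-(x-d)^i\big)\epsilon .
\end{equation}
Comparing with $x=d$, we get $x^i-(x-d)^i=d^i$ for all $x,d$. As $i<q$, this is an identity of polynomials, so $i$ is a power of $p$. If $q=p$, this shows that $\Lambda$ has degree one, and $\ell$ is affine. Thus $q\neq p$. Moreover $\chi$ is injective, and $G_\chi\neq0$ by (\ref{eq7}).

(III) \emph{The case $q\neq p$.} The nonzero function
$$\Gamma(x,x')=G_\chi(x,x-x')=\sum_{\lambda\neq0}\chi(\lambda)\varphi(\lambda x)\overline{\varphi(\lambda x')}$$
depends only on $x-x'$. Put $\hat\varphi(y)=\sum_x\varphi(x)\psi(xy)$, so that $\hat\varphi(0)=0$. Then
$$\sum_{x,x'}\Gamma(x,x')\psi(xy-x'y')=\sum_{\nu\neq0}\bar\chi(\nu)\hat\varphi(y\nu)\overline{\hat\varphi(y'\nu)}.$$
This vanishes for $y\neq y'$ and for $y=y'=0$. For $y=y'\neq0$ it equals $\chi(y)B$, where $B=\sum_{\nu\neq0}\bar\chi(\nu)|\hat\varphi(\nu)|^2$. Hence $B\neq0$.

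For a character $\xi$ of $\F_q^*$ put $\Phi(\xi)=\sum_{y\neq0}\xi(y)\hat\varphi(y)$. Take $y'=1$ above, multiply by $\xi(y)$ and sum over $y\neq0$. We obtain $\Phi(\xi)\overline{\Phi(\chi\xi)}=B$ for every $\xi$. Using this for $\xi$ and for $\chi\xi$ gives $\Phi(\chi^2\xi)=(\bar B/B)\Phi(\xi)$. By Fourier inversion on $\F_q^*$, $\chi(y)^2=\bar B/B$ whenever $\hat\varphi(y)\neq0$. Since $\chi$ is injective, $\hat\varphi$ is supported on a set $\{y_0,-y_0\}$. Then $\varphi(x)$ is a function of $\psi(xy_0)$ and takes at most $p$ values. But $\varphi$ takes $q>p$ values, a contradiction.
\end{proof}

Let $V$ be the number of distinct values of $A(\tau)$. The next lemma uses nested self-overlapping words, as in the lower bound for the number of period sets in \cite{GO}. Here the words must also satisfy (\ref{eq3}), and they must give different values of $A$.

\begin{lemma}\label{le6}
If $\ell$ is not affine, then $\log V\geq\frac12\log^2m-O(\log m\log\log m)$ as $m\to\infty$.
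\end{lemma}
\begin{proof}
By Lemma \ref{le5} and scaling, there are $\lambda\in\F_q^*$ and $x^*,y^*\in\F_q$ with
$$H(\lambda,-1,-\kappa\lambda y^*,\lambda x^*)\neq0 .$$
Let $M\geq3$ be an integer depending only on $q$, to be chosen below. Let $r$ be the largest integer with $2Mr2^r\leq m$. Then $r=\log m-\log\log m+O(1)$, and we may assume that $r\geq4$.

(I) \emph{The words.} Choose integers $0\leq t_i<2^{i-2}$ for $2\leq i\leq r-1$, and put
$$L_0=2,\qquad L_1=8,\qquad L_i=M(i2^i+t_i)\quad(2\leq i\leq r-1),\qquad L_r=m-1 .$$
Let $k_i=L_i-2L_{i-1}-2$. Then $k_1=2$, $k_2=8M-18$ and $k_3\geq8M-2$. For $3\leq i\leq r-1$, the number $k_i+2$ lies between $\frac34M2^i$ and $\frac54M2^i$. Also $L_{r-1}\leq m/4$. It follows that
\begin{equation}\label{eq8}
k_{i+1}\geq k_i+4\qquad(1\leq i\leq r-1).
\end{equation}
For a nonzero word $U_0$ of length two and letters $X_i,Y_i\in\F_q$, define by concatenation
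$$U_i=U_{i-1}\,X_i\,0^{k_i}\,Y_i\,U_{i-1}\qquad(1\leq i\leq r).$$
The length of $U_i$ is $L_i$. Let $w$ be obtained from $U_r$ by multiplying its last $L_{r-1}+1$ letters by $\lambda$, and put $w_0=w_m=0$.

Condition (\ref{eq3}) is now one homogeneous linear equation in the $X_i$, the $Y_i$ and the two letters of $U_0$. If some $X_i$ or $Y_i$ has a nonzero coefficient, take $U_0=11$, set all the other $X$'s and $Y$'s equal to $x^*$ and $y^*$, and solve for the remaining letter. Otherwise set every $(X_i,Y_i)$ equal to $(x^*,y^*)$, and choose a nonzero solution $U_0$. In both cases $w$ is the word of some $u$, and $(X_i,Y_i)=(x^*,y^*)$ for all but at most one $i$. Since $w\neq0$, we have $u\notin\F_q$. So $u$ comes from a shift $\tau$ with $C(\tau)=-1$.

(II) \emph{Their overlaps.} Suppose that $R_j\neq\emptyset$ and that $L=m-1-j\geq L_1$. The prefix and the suffix of length $L$ are both nonzero. So $R_j$ is one point, and these two words have their zeros in the same places. Choose $1\leq i\leq r-1$ with $L_i\leq L<L_{i+1}$. We claim that $L=L_i$.

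The suffix of length $L$ begins with a nonzero multiple of $U_i$. Hence the zero pattern of $U_i$ occurs in that of the final copy of $U_{i+1}$, at offset $L_{i+1}-L>0$. Each block $0^{k_g}$ lies in a maximal run of zeros of length between $k_g$ and $k_g+3$. This run has nonzero letters on both sides within the same copy of $U_g$. All other maximal runs of zeros have length one. By (\ref{eq8}), $U_i$ has exactly one maximal run with length in $[k_i,k_i+3]$, and $U_{i+1}$ has exactly two, one in each copy of $U_i$. So the offset is $0$ or $L_{i+1}-L_i$. This proves the claim.

Conversely, for $j=m-1-L_i$ with $1\leq i\leq r-1$, we have $R_j=\{(\lambda:-1)\}$, $w_{m-j}=X_{i+1}$ and $w_j=\lambda Y_{i+1}$. Theorem \ref{th1} now gives
$$A(\tau)=(\zeta^{-1}-1)q^2\Big(\sum_{i=2}^{r-1}h_iq^{L_i}+\Theta\Big),\qquad h_i=H(\lambda,-1,-\kappa\lambda Y_{i+1},\lambda X_{i+1}).$$
Here $\Theta$ collects $C(\tau)$, $E$ and the terms with $m-1-j\leq8$. Thus $|\Theta|\leq\Theta_0$ for a constant $\Theta_0$ independent of $M$ and $m$. At most one $h_i$ is zero.

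(III) \emph{Counting values.} Let $\Delta>0$ be the least distance between distinct elements of the finite set consisting of $0$ and the values of $H$. Choose $M$ so that $\Delta q^M>4+2\Theta_0$. This can be done uniformly, since there are only finitely many labelings. The exponents $L_2,\ldots,L_{r-1}$ are positive multiples of $M$.

Suppose that two of our words give the same $A(\tau)$, but that the two sums have different coefficients at some power of $q$. Let $q^{Mk}$ be the largest such power. Then
$$\Delta q^{Mk}\leq2\sum_{0\leq k'<k}q^{Mk'}+2\Theta_0\leq(4+2\Theta_0)q^{M(k-1)},$$
which is impossible. So $A(\tau)$ determines the set $\{L_i:2\leq i\leq r-1,\ h_i\neq0\}$. This set omits at most one of $L_2,\ldots,L_{r-1}$. Each value therefore arises from at most $m$ of the $2^{(r-2)(r-3)/2}$ choices of $(t_i)$, and the lemma follows.
\end{proof}

For the upper bound we record the data that enter Theorem \ref{th1}.

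\begin{definition}\label{def3}
An \emph{entry} of $u\in\F_{q^m}$ is a pair $(j,(\gamma:\delta:c:c'))$ satisfying (\ref{eq5}). The \emph{profile} of $u$ consists of $w_0$, $w_m$ and the set of all its entries.
\end{definition}
By (\ref{eq4}), the elements having a given entry form an affine subspace. In particular, $u$ has the entry $(1,(1:0:c:0))$ exactly when $u=c$. So the profile determines $C(\tau)$, and by Theorem \ref{th1} it determines $A(\tau)$.

The halving argument in the next proof is that of Rivals, Sweering and Wang \cite{RSW}. We extend it to periods with multipliers and keep track of the adjacent letters.

\begin{lemma}\label{le7}
There are at most $2^{\frac12\log^2m+O(\log m)}$ profiles. A list of this size containing all of them can be produced in $2^{O(\log^2m)}$ operations.
\end{lemma}
\begin{proof}
Put $N=m-1$. Record $w_0$, $w_m$, the lengths of the longest zero prefix and zero suffix of $w$, and its first and last nonzero letters, if any. There are $O(m^2)$ possibilities. These data determine all entries with $\gamma\delta=0$.

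Call $j\in\{0,\ldots,N\}$ a \emph{period} of $w$ with \emph{multiplier} $\lambda_j\in\F_q^*$ if $w_{t+j}=\lambda_jw_t$ for $1\leq t\leq N-j$. Let $\Pi$ be the set of periods, and take $\lambda_0=1$. The multiplier is unique unless the prefix of length $N-j$ is zero, in which case every element of $\F_q^*$ is a multiplier. So the remaining entries are determined by $\Pi$ and a \emph{label} $(\lambda_j,w_j,w_{m-j})$ for each $j\in\Pi\setminus\{0\}$. We use two facts.

(a) Let $i\in\Pi$ and $0\leq d\leq N-i$. Then $i+d$ is a period with multiplier $\lambda_i\mu$ if and only if the prefix of length $N-i$ has period $d$ with multiplier $\mu$. Indeed, $w_{t+i+d}=\lambda_iw_{t+d}$ for $1\leq t\leq N-i-d$.

(b) Let $i<j$ be periods, put $d=j-i$ and $\mu=\lambda_j/\lambda_i$, and suppose that $j+d\leq N$. Then $j+d$ is a period with label $(\mu\lambda_j,\ \mu w_j,\ \mu^{-1}w_{m-j})$. Indeed, (a) gives $w_{t+d}=\mu w_t$ for $1\leq t\leq N-j$. This yields the multiplier by (a), and the third component by taking $t=m-j-d$. Also $w_{j+d}=\lambda_jw_d=\mu w_j$.

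We construct pairs $(i_g,d_g)$, starting with $(i_0,d_0)=(0,m)$, such that $i_g\in\Pi$ and either $i_g+d_g\in\Pi$ or $i_g+d_g>N$. By (b), the progression
$$\Pi_g=\{i_g,\ i_g+d_g,\ i_g+2d_g,\ldots\}\cap[0,N]$$
lies in $\Pi$, and its labels are determined by those of its first two terms. If $\Pi\cap[i_g,N]=\Pi_g$, stop. Otherwise let $i_{g+1}$ be the least period greater than $i_g$ outside $\Pi_g$, and record it together with its label. Let $d_{g+1}$ be the distance from $i_{g+1}$ to $i_g+d_g\mathbb Z$. Then $1\leq d_{g+1}\leq d_g/2$.

If $i_{g+1}+d_{g+1}\leq N$, then either this number lies in $\Pi_g$, or $i_{g+1}-d_{g+1}\in\Pi_g$ and (b) applies. In both cases it is a period whose label is already determined. So the construction continues. It ends after at most $\log m$ steps, and the recorded data determine $\Pi$ and all labels.

We claim that $i_{g+1}<i_g+d_g$ or $i_{g+1}>N-d_g$. Write $i,d,j$ for $i_g,d_g,i_{g+1}$, and suppose that $i+d<j\leq N-d$. By (a), the prefix of length $N-i$ has the periods $d$ and $j-i=kd+Q$, where $0<Q<d$. For $1\leq t\leq d$ we have $t+kd+Q\leq N-i$. So there is a fixed $\nu\neq0$ with $w_{t+Q}=\nu w_t$ for these $t$. The period $d$ extends this equality to all $t\leq N-i-Q$. By (a), $i+Q\in\Pi$, contradicting the choice of $j$.

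At step $g$ there are thus at most $2d_g\leq2^{1-g}m$ choices for $i_{g+1}$ and at most $q^3$ for its label. The total number of records is at most
$$O(m^2)\prod_{0\leq g<\log m}\big(1+2^{1-g}q^3m\big)=2^{\frac12\log^2m+O(\log m)}.$$
Running through all possible records and applying the rules above produces the required list.
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{th3}
Fix a prime power $q$ and a labeling $\ell$. The following hold uniformly over all primitive elements $\alpha$ of $\F_{q^m}$.

(I). If $\ell$ is affine, then $m-1\leq V\leq2(p-1)(m-1)+p-2$.

(II). In every other case, and in particular for every labeling when $q$ is not prime,
$$\tfrac12\log^2m-O(\log m\log\log m)\leq\log V\leq\tfrac12\log^2m+O(\log m)\qquad(m\to\infty).$$

(III). All values of $A(\tau)$ and their exact multiplicities can be computed from $\kappa_0,\ldots,\kappa_{m-1}$ in $2^{O(\log^2m)}$ operations. In case (II) this is polynomial in $V$.
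\end{theorem}
\begin{proof}
Part (I) follows from the table in Theorem \ref{th2}, and (II) from Lemmas \ref{le6} and \ref{le7}.

For (III), take the list in Lemma \ref{le7} and remove repetitions. For members $\mathcal P,\mathcal P'$ of the list, write $\mathcal P\prec\mathcal P'$ if they have the same $(w_0,w_m)$ and the entries of $\mathcal P$ form a proper subset of those of $\mathcal P'$. Let $D(\mathcal P)$ be the number of $u\in\F_{q^m}$ that have this $(w_0,w_m)$ and at least these entries. It is the number of solutions of a linear system of size polynomial in $m$, and it is found by elimination. The number $N(\mathcal P)$ of elements whose profile is exactly $\mathcal P$ then satisfies
$$N(\mathcal P)=D(\mathcal P)-\sum_{\mathcal P\prec\mathcal P'}N(\mathcal P').$$
This determines $N(\mathcal P)$ recursively, starting from the maximal members. Discard the profiles of $0$ and $1$, which are shared by no other element. Evaluate Theorem \ref{th1} in $\mathbb Q(\zeta)$ for each remaining profile with $N(\mathcal P)>0$, and add the $N(\mathcal P)$ belonging to equal values. The cost is at most the square of the length of the list times a polynomial in $m$.
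\end{proof}

Finally we describe the distribution for large $m$. Since $\alpha^m\notin\F_q$, we may define
$$\rho=\max\{\min(t,m-t):\ 1\leq t\leq m-1,\ \kappa_t\neq0\}.$$
Let $X_0,X_1,\ldots,Y_0,Y_1,\ldots$ be independent uniform random elements of $\F_q$. Let $\mathcal R_k$ be the set of $(\gamma:\delta)$ with $\gamma X_t+\delta Y_{k-t}=0$ for $1\leq t\leq k-1$, and put
$$A_\infty=-1+(\zeta^{-1}-1)\bigg(E(X_0,Y_0)+\sum_{k\geq1}q^{k+1}\sum_{(\gamma:\delta)\in\mathcal R_k}H\big(\gamma,\delta,\kappa(\gamma X_0+\delta Y_k),\gamma X_k+\delta Y_0\big)\bigg).$$
We have $\Pr(\mathcal R_k\neq\emptyset)\leq(q+1)q^{1-k}$, so almost surely the sum has finitely many nonzero terms. The law of $A_\infty$ depends only on $q$, $\ell$ and $\kappa$.

\begin{theorem}\label{th4}
Let $q$ and $\ell$ be arbitrary, and let $\tau$ be uniform on $\{1,\ldots,n-1\}$.

(I). $\Pr(|A(\tau)|\geq B)=O(1/B)$ for all $B\geq1$, uniformly in $m$ and $\alpha$.

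(II). The total variation distance between the laws of $A(\tau)$ and $A_\infty$ is at most $7q^{2-\rho}$. For all but a proportion $o(1)$ of the primitive polynomials of degree $m$, this is $O(m^2q^{-m/2})$.
\end{theorem}
\begin{proof}
First let $u$ be uniform on all of $\F_{q^m}$. Then its word is uniform on $\F_q^{m-1}$. For $1\leq k_0\leq m-1$, the probability that $R_{m-k}\neq\emptyset$ for some $k\geq k_0$ is at most
\begin{equation}\label{eq9}
\sum_{k\geq k_0}(q+1)q^{1-k}\leq3q^{2-k_0}.
\end{equation}
This event includes all $u\in\F_q$. Outside it, Theorem \ref{th1} gives $|A(\tau)|\leq C_0q^{k_0}$ for a constant $C_0\geq1$ depending only on $q$.

For (I) we may assume that $C_0q<B\leq n$. Take the largest $k_0$ with $C_0q^{k_0}<B$ and apply (\ref{eq9}).

For (II), choose $t^*$ with $\kappa_{t^*}\neq0$ and $\rho\leq t^*\leq m-\rho$. By (\ref{eq3}), the $w_t$ with $t\neq t^*$ are independent and uniform. So we can couple $w_t=X_t$ and $w_{m-t}=Y_t$ for $0\leq t<\rho$. Under this coupling, $E$ and the terms with $k=m-j<\rho$ are the same in Theorem \ref{th1} and in $A_\infty$. The bound (\ref{eq9}) holds for the $\mathcal R_k$ as well. Hence the two expressions agree outside an event of probability at most $6q^{2-\rho}$. Excluding $u=0,1$ changes the law by at most $2q^{-m}\leq q^{2-\rho}$.

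At most $q^{2R+1}$ monic polynomials of degree $m$ have $\rho\leq R$. For $R=m/2-2\log_qm$ this is $q^{m+1}/m^4$. The number of primitive polynomials is $\phi(n)/m\gg q^m/(m\log m)$, where $\phi$ is Euler's function. The last assertion follows.
\end{proof}

\begin{remark}
Theorems \ref{th2} and \ref{th3} identify the exact range in which a short table like the binary one exists. Every labeling of $\F_2$ or $\F_3$ is affine, so Theorem \ref{th2} applies to all binary and ternary $m$-sequences. Over $\F_4$, the number of values already exceeds every fixed power of $m$ for large $m$, whichever labeling is used.
\end{remark}

\end{document}
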